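\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\sgn}{sgn}

\title{Diffusive KPP Equations with Free Boundaries in Time Almost Periodic Environments: Semi-Waves and Spreading Speeds from One Contraction Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Li, Liang and Shen proved that a time almost periodic KPP equation with a Stefan free boundary has a unique almost periodic semi-wave, that this semi-wave is stable, and that its mean speed is the spreading speed. We give a short, self-contained proof of these results under the same hypotheses. When the value of an increasing solution is taken as the independent variable, the Stefan condition becomes a linear Robin condition, and an integration by parts shows that two such solutions approach each other exponentially. All the assertions are deduced from this estimate. It also shows that the stability is exponential and that the free boundary converges to a translate of the semi-wave front.

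\section{Introduction}

This paper concerns the long time behavior of the free boundary problem
\begin{equation}\label{main}
\begin{cases}
u_t=u_{xx}+uf(t,u), & t>0,\ 0<x<h(t),\\
h'(t)=-\mu u_x(t,h(t)), & t>0,\\
u_x(t,0)=u(t,h(t))=0, & t>0,\\
h(0)=h_0,\quad u(0,x)=u_0(x), & 0\le x\le h_0.
\end{cases}
\end{equation}
Here $\mu,h_0>0$, the growth rate $f$ is almost periodic in $t$ and decreasing in $u$ (see (H1)--(H3) in Section 2), and
\begin{equation}\label{data}
u_0\in C^2([0,h_0]),\qquad u_0'(0)=u_0(h_0)=0,\qquad u_0>0\ \text{ on }[0,h_0).
\end{equation}

Du and Lin \cite{DuLi} proposed \eqref{main}, with an autonomous logistic term, as a model for an invading species whose range at time $t$ is $[0,h(t)]$. If the invasion succeeds, its speed is determined by a semi-wave, which is a special entire solution of
\begin{equation}\label{half}
\begin{cases}
u_t=u_{xx}+uf(t,u), \quad x<h(t),\\
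u(t,h(t))=0,\quad h'(t)=-\mu u_x(t,h(t)).
\end{cases}
\end{equation}
In terms of the profile $\tilde u(t,x)=u(t,h(t)-x)$, this problem reads
\begin{equation}\label{fixed}
\begin{cases}
\tilde u_t=\tilde u_{xx}-\mu \tilde u_x(t,0)\tilde u_x+\tilde uf(t,\tilde u), \quad x>0,\\
\tilde u(t,0)=0.
\end{cases}
\end{equation}
Du, Guo and Peng \cite{DuGuPe} treated time periodic logistic equations by prescribing the drift in \eqref{fixed} and applying Schauder's fixed point theorem. The almost periodic case was settled by Li, Liang and Shen \cite{LLS2}, whose results are the following.

\medskip
\noindent$\bullet$ {\it Exactly one almost periodic positive solution of \eqref{fixed} connects $0$ to the positive homogeneous state. It attracts all bounded positive solutions that stay away from $0$ for large $x$} (see Theorem \ref{thm1}).

\medskip
\noindent$\bullet$ {\it Every spreading solution of \eqref{main} advances at the mean speed of the corresponding semi-wave} (see Theorem \ref{thm2}).

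\medskip
The proof in \cite{LLS2} orders profiles by zero number arguments, keeps them from degenerating by means of principal Lyapunov exponents, and identifies limits with a part metric and compactness in the hull of $f$. For the spreading speed it uses the dichotomy theorem of \cite{LLS1}, free boundary comparison principles, and the semi-waves for $f\pm\epsilon$. Liang and Zhou \cite{LiZh} later showed that every bounded transition semi-wave is the almost periodic one, whose existence they take from \cite{LLS2}. For periodic monostable nonlinearities, not necessarily of KPP type, Du and Ma \cite{DuMa} have recently constructed the semi-wave and proved sharp convergence to it; see also \cite{DuMaWa} for a related model. They use periodic eigenvalue problems, sliding over a period, and upper and lower solutions.

Our objective is to prove both results of \cite{LLS2} by a shorter route. It has three parts.
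\begin{enumerate}
\item[(i)] An explicit polynomial barrier bounds the slope of suitable solutions from below, uniformly in time (Lemma \ref{slope}).
\item[(ii)] Solutions with such a slope bound approach each other exponentially, up to an error controlled by the difference of their coefficients (Proposition \ref{contraction}). This gives the semi-wave as the limit of a Cauchy sequence, and comparison with its time translates gives almost periodicity.
\item[(iii)] A general solution, on the half line or on $[0,h(t)]$, is asymptotic to an increasing solution with the same drift, to which (ii) applies (Lemma \ref{attraction}). This gives stability, uniqueness and the spreading speed together.
\end{enumerate}
We take from the literature only basic parabolic theory, elementary facts on almost periodic functions, and the solvability of \eqref{main}. No result of \cite{LLS1,LLS2} is used, nor any of the tools listed in the previous paragraph other than the ordinary comparison principle.

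Several ingredients have a long history. Viewing the slope as a function of the value goes back to Kolmogorov, Petrovsky and Piskunov \cite{KPP} and was developed by Fife and McLeod \cite{FiMc2}. Maximum principles for expressions like $u_x-\phi(u)$ appear in Friedman and McLeod \cite{FrMc} and, for fronts, in the shape defect function of An, Henderson and Ryzhik \cite{AHR}. We use Kato's inequality \cite{Kato}, and exponentially decaying barriers in the spirit of \cite{FiMc1}. The device of prescribing the drift comes from \cite{DuGuPe}. The pullback construction and the comparison with constant multiples of a solution are used in \cite{LLS2}. What we have not found elsewhere is the weighted $L^1$ estimate behind (ii) and the reduction (iii).

Section 2 contains the assumptions and the statements. Section 3 normalizes the equation. Parts (i) and (ii) occupy Section 4. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 5 and 6, and Section 7 records two further consequences.

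\section{Definitions, Assumptions, and Main Results}

\subsection{Definitions and assumptions}

\begin{definition}[Almost periodic function]
A continuous map $F$ from $\RR$ to a Banach space is {\rm almost periodic} if, for each $\epsilon>0$, the numbers $\tau$ with $\sup_t\|F(t+\tau)-F(t)\|<\epsilon$, called $\epsilon$-periods, form a relatively dense set. A real function $F(t,y)$ is {\rm almost periodic in $t$ uniformly for $y\in Y$} if it is uniformly continuous on $\RR\times Y$ and each $F(\cdot,y)$ is almost periodic.
\end{definition}

We use three standard facts \cite{Fink}. Finitely many almost periodic functions have a relatively dense set of common $\epsilon$-periods. The averages of an almost periodic function over $[t,t+T]$ converge to a constant as $T\to\infty$, uniformly in $t$. An almost periodic function that tends to $0$ as $t\to\infty$ vanishes identically.

The hypotheses are those of \cite{LLS2} and are in force throughout.

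\medskip
\noindent{\bf (H1)} {\it $f\in C^1(\RR^2)$, and $f_t,f_u$ are bounded when $u$ is bounded. Moreover, $\sup_{t\in\RR,\,u\ge0}f_u<0$, and $\sup_{t\in\RR,\,u\ge M}f<0$ for some $M>0$.}

\smallskip
\noindent{\bf (H2)} {\it $f$, $f_t$ and $f_u$ are almost periodic in $t$ uniformly for $u$ in bounded sets.}

\smallskip
\noindent{\bf (H3)} {\it The mean value of $f(\cdot,0)$ is positive.}

\medskip
For data satisfying \eqref{data}, problem \eqref{main} has a unique global classical solution $(u,h)$, with $u>0$ for $0\le x<h(t)$ and $h'>0$ for $t>0$ (see \cite{DuGuPe,DuLi}). We write $V^*(t)$ for the positive almost periodic solution of $V'=Vf(t,V)$ (see Lemma \ref{ode}).

\begin{definition}[Semi-wave]
An {\rm almost periodic semi-wave} is a positive entire solution $(u,h)$ of \eqref{half} such that $h'$ is almost periodic, $u(t,h(t)-x)$ is almost periodic in $t$ uniformly for $x\ge0$, and $u(t,h(t)-x)\to V^*(t)$ as $x\to\infty$, uniformly in $t$.
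\end{definition}

\subsection{Main results}

The next two statements contain Theorems 2.1 and 2.2 of \cite{LLS2}. The rate in Theorem \ref{thm1}(3) and the limits \eqref{sharp} are additional.

\begin{theorem}[Almost periodic semi-waves]\label{thm1}
Let (H1)--(H3) hold.
\begin{itemize}
\item[(1)] Problem \eqref{fixed} has a positive entire solution $\tilde u^{**}$, almost periodic in $t$ uniformly for $x\ge0$, such that $\tilde u^{**}(t,x)\to V^*(t)$ as $x\to\infty$, uniformly in $t\in\RR$. Consequently
\[
h^{**}(t)=\mu\int_0^t\tilde u^{**}_x(s,0)\,ds,\qquad u^{**}(t,x)=\tilde u^{**}(t,h^{**}(t)-x)
\]
define an almost periodic semi-wave.
\item[(2)] No other almost periodic positive solution of \eqref{fixed} tends to $V^*(t)$ as $x\to\infty$ uniformly in $t$.
\item[(3)] If $\tilde u$ is a bounded positive solution of \eqref{fixed} for $t\ge0$ and $\liminf_{x\to\infty}\inf_{t\ge0}\tilde u(t,x)>0$, then $\sup_{x\ge0}|\tilde u(t,x)-\tilde u^{**}(t,x)|\to0$ exponentially as $t\to\infty$.
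\end{itemize}
\end{theorem}

\begin{theorem}[Spreading speed]\label{thm2}
Let (H1)--(H3) hold. Then $c^*=\lim_{t\to\infty}h^{**}(t)/t$ exists and is positive. If a solution $(u,h)$ of \eqref{main}, \eqref{data} satisfies $h(t)\to\infty$, then, as $t\to\infty$,
\begin{equation}\label{sharp}
h'(t)-(h^{**})'(t)\to0,\qquad \max_{0\le x\le h(t)}|u(t,x)-\tilde u^{**}(t,h(t)-x)|\to0.
\end{equation}
In particular, $c^*$ is the spreading speed: for every $\epsilon\in(0,c^*)$,
\begin{equation}\label{speed}
\frac{h(t)}t\to c^*,\qquad \max_{0\le x\le(c^*-\epsilon)t}|u(t,x)-V^*(t)|\to0.
\end{equation}
\end{theorem}

\section{Preliminary}

In this section we reduce the homogeneous state to $1$ and state the parabolic estimates that we need.

\subsection{The homogeneous state and a normalization}

The first lemma is well known (see \cite{ShYi}); we include a proof.

\begin{lemma}\label{ode}
The equation $V'=Vf(t,V)$ has exactly one positive almost periodic solution $V^*$, and $0<\inf V^*\le\sup V^*\le M$.
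\end{lemma}

\begin{proof}
Choose $T,a_0>0$ with $\frac1T\int_t^{t+T}f(s,0)\,ds\ge a_0$ for all $t$. The function $b(t)=-\frac1T\int_0^T\!\int_t^{t+\tau}f(s,0)\,ds\,d\tau$ is bounded, and $b'\le f(t,0)-a_0$. So $\epsilon e^{b}$ is a subsolution for small $\epsilon>0$, while $M$ is a supersolution. As $n\to\infty$, the solutions with $V(-n)=M$ therefore decrease to an entire solution $V^*$ between $\epsilon e^b$ and $M$.

The bounded function $z=\ln V^*(\cdot+\tau)-\ln V^*$ satisfies
\[
|z|'\le-c_0|z|+d_0,\qquad d_0=\sup_{t\in\RR,\ 0\le u\le M}|f(t+\tau,u)-f(t,u)|,
\]
with $c_0>0$ independent of $\tau$. Hence $|z|\le d_0/c_0$, and $V^*$ is almost periodic by (H2). For any positive solution $V$, the function $z=\ln(V/V^*)$ satisfies $|z|'\le-c_1|e^z-1|$ with $c_1>0$. Thus $V-V^*\to0$ as $t\to\infty$, which gives uniqueness.
\end{proof}

Put
\[
m(t)=\mu V^*(t),\qquad g(t,y)=f(t,V^*(t)y)-f(t,V^*(t)),\qquad G(t,y)=yg(t,y).
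\]
For $v=\tilde u/V^*$, problem \eqref{fixed} becomes
\begin{equation}\label{normal}
v_t=v_{xx}-m(t)v_x(t,0)v_x+G(t,v)\quad(x>0),\qquad v(t,0)=0.
\end{equation}
By (H1) there are $\delta>0$ and an integer $N\ge1$ such that
\begin{equation}\label{g}
g(t,1)=0,\qquad g_y\le-\delta\ \text{ for }y\ge0,\qquad g_y\ge-N\delta\ \text{ for }0\le y\le1.
\end{equation}
In particular, $\delta(1-y)\le g\le N\delta$ for $0\le y\le1$. By (H2) and Lemma \ref{ode}, the map $t\mapsto(m(t),G(t,\cdot))\in\RR\times C^1([0,1])$ is almost periodic.

\subsection{Parabolic estimates}

Along with \eqref{normal} we consider the problem with a prescribed drift,
\begin{equation}\label{drift}
w_t=w_{xx}-k(t)w_x+G(t,w)\quad(x>0),\qquad w(t,0)=0.
\end{equation}
Solutions are classical, with $w$ and $w_x$ continuous up to $x=0$ after the initial time. For a bounded solution, the $L^p$ and Schauder estimates \cite[Chapter IV]{LSU} give the following.
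\begin{itemize}
\item[(R1)] If $k$ is bounded, then $w$ and $w_x$ are bounded in a H\"older norm.
\item[(R2)] If $k$ is bounded in a H\"older norm, then so are $w_t$ and $w_{xx}$.
\end{itemize}
These estimates are local and hold up to $x=0$. The constants depend only on $G$, the assumed bounds, and a lower bound for the distance to the rest of the parabolic boundary. In case (R2), $w_x$ solves a heat equation with bounded right side, so $w_{xt},w_{xxx}\in L^2_{\rm loc}$ in the interior. Differentiated equations are understood in this sense.

\section{Basic Properties of Diffusive KPP Equations on the Half Line}

This section contains the two estimates on which the paper rests.

\subsection{A lower bound for the slope}

\begin{lemma}\label{slope}
Let $k\ge0$ be continuous on $[s,T)$ and locally H\"older continuous on $(s,T)$, where $T\le\infty$. Let $w$ be the bounded solution of \eqref{drift} with $w(s,x)=1-e^{-x}$.
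\begin{itemize}
\item[(1)] We have $0<w<1$ for $x>0$, and $0\le w_x(t,0)\le\lambda:=\max\{2,\sqrt{N\delta}\}$.
\item[(2)] If $k(t)\le\Lambda w_x(t,0)$ on $[s,T)$ for a constant $\Lambda>0$, then $w_x\ge\epsilon(1-w)^N$, where $\epsilon>0$ depends only on $\Lambda,N,\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The maximum principle gives $0<w<1$. Since $k\ge0$, the function $\sin\lambda x$ is a supersolution on $[0,\pi/(2\lambda)]$. It dominates $w$ on the parabolic boundary, so $w\le\sin\lambda x$ on this interval.

(2) Let $b=\Lambda+N$ and $\phi(y)=\epsilon(1+by)(1-y)^N$, so that $\phi(0)=\epsilon$ and $\phi'(0)=\Lambda\epsilon$. By \eqref{g}, for $0\le y\le1$,
\[
G_y\phi-G\phi'=\epsilon g(1-y)^N+\epsilon y(1+by)(1-y)^{N-1}\big[(1-y)g_y+Ng\big]\ge\epsilon\delta(1-y)^{N+1},
\]
because the bracket is nonnegative. On the other hand, $|\phi^2\phi''|\le C\epsilon^3(1-y)^{2N}$. We can therefore fix $\epsilon\le1/(1+b)$ so that $G_y\phi-G\phi'+\phi^2\phi''\ge0$. Then $P=w_x-\phi(w)$ is nonnegative at $t=s$, where $w_x=1-w$, and
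\[
P_t-P_{xx}+kP_x-\big[G_y+(w_x+\phi)\phi''\big]P=G_y\phi-G\phi'+\phi^2\phi''\ge0 .
\]
At $x=0$, equation \eqref{drift} gives $w_{xx}=kw_x$, so $P_x=(k-\Lambda\epsilon)w_x$. If $P(t,0)<0$, then $k\le\Lambda w_x<\Lambda\epsilon$, and hence $P_x(t,0)\le0$.

Thus $Q=\min\{P,0\}$ satisfies $QP_x\ge0$ at $x=0$. Multiplying the differential inequality by $e^{-x}Q$ and integrating by parts, we get
\[
\frac{d}{dt}\int_0^\infty Q^2e^{-x}dx\le C\int_0^\infty Q^2e^{-x}dx
\]
on each interval $(s,T')$ with $T'<T$. Since $w_x$ is bounded and continuous up to $t=s$, Gronwall's inequality gives $Q\equiv0$.
\end{proof}

\subsection{A contraction estimate}

\begin{definition}
Let $K\ge1$. A solution $w$ of \eqref{drift} on the half line is {\rm $K$-steep} on a time interval if, on that interval, $w_t$ and $w_{xx}$ are continuous up to $x=0$ and
\[
0\le w<1,\qquad K^{-1}(1-w)^N\le w_x\le K,\qquad |w_{xx}|\le K .
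\]
\end{definition}

Such a solution is increasing in $x$, so $1\ge w(t,x)\ge xK^{-1}(1-w(t,x))^N$. That is,
\begin{equation}\label{tail}
0<1-w(t,x)\le(K/x)^{1/N}.
\end{equation}

\begin{proposition}\label{contraction}
For $i=1,2$, let $w_i$ be a $K$-steep solution on $[s,t]$ of \eqref{normal} with $(m,G)$ replaced by $(m_i,G_i)$, where $m_i\ge0$ is continuous and $G_i$ is a time translate of $G$. Put
\[
d=\sup_{[s,t]}\big(|m_1-m_2|+\|G_1-G_2\|_{C^1([0,1])}\big).
\]
There are $C,\gamma>0$ and $\beta\in(0,1)$, depending only on $K,N,\delta$, such that
\[
\|w_1(t,\cdot)-w_2(t,\cdot)\|_{C^1([0,\infty))}\le C\big(e^{-\gamma(t-s)}+d\big)^\beta .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} We change variables, omitting the index $i$. By \eqref{tail}, $w(t,\cdot)$ has an inverse $X(t,\cdot):[0,1)\to[0,\infty)$. Put
\[
p(t,y)=w_x(t,X(t,y)),\qquad \rho=X_y=1/p .
\]
Then $p_y=w_{xx}/w_x$ and $X_t=-w_t/w_x=-p_y+mp(t,0)-G\rho$. We differentiate this identity in $y$, and we also evaluate it at $y=0$, where $X_t=G=0$. This gives
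\begin{equation}\label{hodograph}
\rho_t=-p_{yy}-(G\rho)_y,\qquad p_y(t,0)=m(t)p(t,0).
\end{equation}
The nonlocal term has disappeared from the equation.

Fix $\sigma\in(0,1)$ and let $\theta=1-\sigma$. Steepness gives
\begin{equation}\label{bounds}
\rho+|\rho_y|\le C\sigma^{-3N}\ \text{ on }[0,\theta],\qquad p(t,\theta)\le\sqrt{2K\sigma}.
\end{equation}
For the first bound, use $\rho_y=-w_{xx}/w_x^3$. For the second, note that $|(p^2)_y|=2|w_{xx}|\le2K$, and that $\liminf_{y\to1}p=0$ because $w$ is bounded.

\textbf{Step 2.} We estimate
\[
E(t)=\int_0^\theta\psi\,|\rho_1-\rho_2|\,dy,\qquad \psi(y)=\theta^2-y^2 .
\]
Let $r=\rho_1-\rho_2$ and $q=p_2-p_1=p_1p_2r$. These functions have the same sign. By \eqref{hodograph},
\[
r_t=q_{yy}-(G_1r)_y+F,\qquad q_y=m_1q+(m_2-m_1)p_2\ \text{ at }y=0,
\]
where $F=((G_2-G_1)\rho_2)_y$. By \eqref{bounds}, $|F|\le C\sigma^{-3N}d$. Since $m_1\ge0$, we have $-q_y\sgn q\le Kd$ at $y=0$.

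Multiply the equation by $\psi\sgn q$ and integrate. Kato's inequality, $q_{yy}\sgn q\le|q|_{yy}$ in the sense of distributions, and $\psi(\theta)=G_1(t,0)=0$ give
\begin{align*}
\int_0^\theta\psi\,q_{yy}\sgn q\,dy&\le Kd+\int_0^\theta2y|q|_y\,dy=Kd+2\theta|q(t,\theta)|-2\int_0^\theta p_1p_2|r|\,dy,\\
-\int_0^\theta\psi\,(G_1|r|)_y\,dy&=-2\int_0^\theta yG_1|r|\,dy .
\end{align*}
(As $q_{yy}$ and $r_t$ are only known to be in $L^2_{\rm loc}$, one first integrates in time and over $(y_0,\theta)$, with smooth increasing approximations of $\sgn$. One then lets $y_0\to0$, using that $q_y$ is bounded and continuous up to $y=0$.) Hence, in the sense of distributions,
\[
E'\le-2\int_0^\theta(p_1p_2+yG_1)|r|\,dy+C\big(\sqrt\sigma+\sigma^{-3N}d\big).
\]
Now $\psi\le2(1-y)$, and
\[
p_1p_2+yG_1\ge K^{-2}(1-y)^{2N}+\delta y^2(1-y)\ge\gamma(1-y),
\]
where $\gamma=\min_{[0,1]}\big(K^{-2}(1-y)^{2N-1}+\delta y^2\big)>0$. Therefore
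\[
E'\le-\gamma E+C\big(\sqrt\sigma+\sigma^{-3N}d\big).
\]
Since $E(s)\le C\sigma^{-3N}$, we obtain
\begin{equation}\label{E}
E(t)\le C\big(\sqrt\sigma+\sigma^{-3N}D\big),\qquad D=e^{-\gamma(t-s)}+d .
\end{equation}

\textbf{Step 3.} We return to the variable $x$. Fix $x$, and put $y=\min_iw_i(t,x)$ and $\Delta=|w_1-w_2|(t,x)\le1-y$. If $y\ge\theta$, then $\Delta\le\sigma$. If $y<\theta$, then
\[
\Delta\le K|X_1(t,y)-X_2(t,y)|\le K\int_0^y|r|\le\frac{KE(t)}{\psi(y)}\qquad\text{and}\qquad\Delta\le1-y^2\le\psi(y)+2\sigma .
\]
In both cases $\Delta^2\le KE(t)+2\sigma$. If $D<1$, the choice $\sigma=D^{1/(6N)}$ in \eqref{E} gives $\Delta\le CD^{1/(24N)}$. If $D\ge1$, this bound is trivial. Finally, Landau's inequality $\|z'\|_\infty^2\le4\|z\|_\infty\|z''\|_\infty$ on $[0,\infty)$ gives the $C^1$ estimate with $\beta=1/(48N)$.
\end{proof}

\section{Semi-Wave Solutions and Proof of Theorem \ref{thm1}}

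In this section we construct the normalized semi-wave and show that it attracts other solutions.

\begin{lemma}\label{existence}
For some $K$, problem \eqref{normal} has a solution $W$ which is $K$-steep on $\RR$. The map $t\mapsto W(t,\cdot)$ is almost periodic in the norm of $C^1([0,\infty))$.
\end{lemma}

\begin{proof}
Let $w_n$ solve \eqref{normal} with $w_n(-n,x)=1-e^{-x}$. The nonlinear terms are locally Lipschitz from $C^1$ to $L^\infty$, and the Dirichlet heat semigroup maps $L^\infty$ to $C^1$ with norm $O(1+t^{-1/2})$. So the usual fixed point argument gives a solution, which continues as long as its $C^1$ norm is bounded.

By the maximum principle $w_n\ge0$, so $w_n$ solves \eqref{drift} with $k=m\,\partial_xw_n(\cdot,0)\ge0$. Lemma \ref{slope}(1) gives $k\le\lambda\sup m$, and $w_n$ is global by (R1). Now apply (R1), then (R2), then Lemma \ref{slope}(2) with $\Lambda=\sup m$. We find that $w_n$ is $K$-steep on $[2-n,\infty)$, with $K$ and the H\"older bounds independent of $n$.

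For $j>n$ and $t\ge2-n$, Proposition \ref{contraction} with $d=0$ gives
\[
\|w_j(t,\cdot)-w_n(t,\cdot)\|_{C^1}\le Ce^{-\beta\gamma(t+n-2)} .
\]
Thus $w_n$ converges to an entire solution $W$ of \eqref{normal}. The strong maximum principle gives $W<1$, and the other conditions of steepness pass to the limit.

Finally, apply Proposition \ref{contraction} to $W(\cdot+\tau,\cdot)$ and $W$, and let $s\to-\infty$:
\[
\sup_t\|W(t+\tau,\cdot)-W(t,\cdot)\|_{C^1}\le C\sup_t\big(|m(t+\tau)-m(t)|+\|G(t+\tau,\cdot)-G(t,\cdot)\|_{C^1([0,1])}\big)^\beta .
\]
Hence $W$ inherits the almost periodicity of $(m,G)$.
\end{proof}

The next lemma serves both theorems. Let $\ell\equiv\infty$, or let $\ell$ be a positive, continuous, nondecreasing function. Let $v$ be a bounded positive solution of \eqref{normal} for $t>0$, $0<x<\ell(t)$. If $\ell$ is finite, assume that $v$ is continuous and positive up to $x=\ell(t)$. No monotonicity of $v$ is required.

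The drift $k(t)=m(t)v_x(t,0)$ is positive by Hopf's lemma and locally H\"older continuous by (R1). The \emph{companion} of $v$ is the solution $w$ of \eqref{drift} on the whole half line with this drift and with $w(1,x)=1-e^{-x}$. Put $\omega\equiv0$ if $\ell\equiv\infty$, and otherwise
\[
\omega(t)=\sup_{\tau\ge t}\Big|\frac{v(\tau,\ell(\tau))}{w(\tau,\ell(\tau))}-1\Big|,\qquad t\ge1 .
\]

\begin{lemma}\label{attraction}
Assume that $\liminf_{x\to\infty}v(1,x)>0$ if $\ell\equiv\infty$, and that $\omega(t)\to0$ as $t\to\infty$ if $\ell$ is finite. Then there are $C,\nu,\beta>0$ such that, for $t\ge6$,
\[
\sup_{0\le x<\ell(t)}|v(t,x)-W(t,x)|+|v_x(t,0)-W_x(t,0)|\le C\big(e^{-\nu t}+\omega(t/4)\big)^\beta .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} We show that the companion is steep. By the assumptions and $v_x(1,0)>0$, there is $A\ge1$ such that
\begin{equation}\label{ratio}
A^{-1}w\le v\le Aw
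\end{equation}
at $t=1$ and, if $\ell$ is finite, on $x=\ell(t)$ for $t\ge1$. The function $v$ solves \eqref{drift}. Since $g_y<0$, $Aw$ is a supersolution and $A^{-1}w$ a subsolution of the same equation. So \eqref{ratio} holds for all $t\ge1$, $0\le x<\ell(t)$.

It follows that $k\le Am\,w_x(\cdot,0)$. By Lemma \ref{slope}, $k$ is bounded and $w_x\ge\epsilon(1-w)^N$ for $t\ge1$. By (R1) applied to $v$, the drift $k$ is uniformly H\"older continuous for $t\ge2$. By (R1) and (R2) applied to $w$, the companion is $K$-steep on $[3,\infty)$ for some $K$.

\textbf{Step 2.} We show that $v/w\to1$ uniformly. The difference $z=v-w$ solves
\[
\mathcal Lz:=z_t-z_{xx}+kz_x-cz=0,\qquad c=g(t,w)+v\int_0^1g_y(t,w+\xi z)\,d\xi\le g(t,w)-\frac{\delta w}{A}.
\]
Let $B=w-\kappa w^2$ with $\kappa=1/(4AN)$, so that $w/2\le B\le w$. Then
\[
\mathcal LB\ge2\kappa w_x^2-\kappa w^2g(t,w)+\frac{\delta wB}{A}\ge2\kappa\epsilon^2(1-w)^{2N}+\frac{\delta}{4A}w^2\ge\nu_0\ge\nu_0B
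\]
for some constant $\nu_0>0$. Hence, for $s\ge1$, the function $2\big(Ae^{-\nu_0(t-s)}+\omega(s)\big)B$ is a supersolution for $\mathcal L$ when $t\ge s$. It dominates $|z|$ on the parabolic boundary, and therefore everywhere. Taking $s=t/2$, we get
\begin{equation}\label{eta}
|v-w|\le\eta(t)w\quad\text{for }t\ge2,\qquad\eta(t)=2Ae^{-\nu_0t/2}+2\omega(t/2).
\end{equation}
Dividing by $x$ and letting $x\to0$ gives
\begin{equation}\label{eta0}
|v_x(t,0)-w_x(t,0)|\le\eta(t)w_x(t,0).
\end{equation}

\textbf{Step 3.} The companion solves \eqref{normal} with $m$ replaced by
\[
\tilde m(t)=m(t)\,v_x(t,0)/w_x(t,0),
\]
and $|\tilde m-m|\le m\eta$ by \eqref{eta0}. For $t\ge6$, Proposition \ref{contraction} on $[t/2,t]$ yields
\[
\|w(t,\cdot)-W(t,\cdot)\|_{C^1}\le C\big(e^{-\gamma t/2}+\eta(t/2)\big)^\beta .
\]
Together with \eqref{eta} and \eqref{eta0}, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
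(1) Put $\tilde u^{**}=V^*W$. By Lemma \ref{existence}, this is a positive entire solution of \eqref{fixed}, and both it and $(h^{**})'=mW_x(\cdot,0)$ are almost periodic. The uniform limit as $x\to\infty$ follows from \eqref{tail}.

(3) Apply Lemma \ref{attraction} to $v=\tilde u/V^*$, with $\ell\equiv\infty$ and $\omega\equiv0$.

(2) Let $\tilde u$ be an almost periodic positive solution with the uniform limit $V^*$. It is uniformly continuous and vanishes at $x=0$, so it is bounded, and (3) applies. For each $x$, the almost periodic function $\tilde u(\cdot,x)-\tilde u^{**}(\cdot,x)$ tends to $0$ as $t\to\infty$. It therefore vanishes identically.
\end{proof}

\section{Spreading Speeds and Proof of Theorem \ref{thm2}}

In this section we apply Lemma \ref{attraction} with $\ell=h$.

\begin{proof}[Proof of Theorem \ref{thm2}]
The function $(h^{**})'=mW_x(\cdot,0)$ is almost periodic and at least $K^{-1}\inf m$. So its mean $c^*$ exists and is positive.

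Let $(u,h)$ be a solution with $h(t)\to\infty$. Then $v(t,x)=u(t,h(t)-x)/V^*(t)$ solves \eqref{normal} for $0<x<h(t)$, with drift $k=h'$. Let $w$ be its companion. The functions
\[
z_1(t,x)=u(t,|x|)/V^*(t),\qquad z_2(t,x)=w(t,h(t)-x)
\]
are positive solutions of $z_t=z_{xx}+G(t,z)$ for $|x|<h(t)$.

\textbf{Step 1.} We prove that $z_i(t,0)\to1$ for $i=1,2$. We know that $z_2<1$. Since $G(t,y)\le-\delta(y-1)$ for $y\ge1$, comparison gives $z_1\le1+Ce^{-\delta t}$. In particular, $v$ is bounded.

For the lower bound, fix $a\in(0,1)$, let $R=\pi/(2\sqrt{\delta a})$, and choose $T$ with $h(T)>R$. Let $\zeta$ solve $\zeta'=\delta\zeta(1-a-\zeta)$, with $\zeta(T)\in(0,1-a)$ so small that $\zeta(T)\le z_i(T,\cdot)$ on $[-R,R]$. The function $\underline z=\zeta(t)\cos(\sqrt{\delta a}\,x)$ vanishes at $x=\pm R$, and for $|x|<R$,
\[
\underline z_t-\underline z_{xx}=\delta\underline z(1-\zeta)\le\delta\underline z(1-\underline z)\le G(t,\underline z).
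\]
Hence $z_i(t,0)\ge\zeta(t)\to1-a$. As $a$ is arbitrary, the claim follows.

\textbf{Step 2.} On $x=h(t)$ we have $v/w=z_1(t,0)/z_2(t,0)\to1$, so $\omega(t)\to0$. Since
\[
h'(t)-(h^{**})'(t)=m(t)\big(v_x(t,0)-W_x(t,0)\big),
\]
Lemma \ref{attraction} gives \eqref{sharp}. Integration gives $h(t)/t\to c^*$. If $t$ is large and $0\le x\le(c^*-\epsilon)t$, then $h(t)-x\ge\epsilon t/2$. So the second limit in \eqref{speed} follows from \eqref{sharp} and from \eqref{tail} for $W$.
\end{proof}

\section{Remarks}

We close with two by-products, which were not needed above. The first is known for autonomous equations \cite{DuMaZh} and for periodic monostable equations \cite{DuMa}, apart from the rate.

\begin{proposition}\label{shift}
In Theorem \ref{thm2}, the convergence in \eqref{sharp} is exponential. Hence $h(t)-h^{**}(t)$ has a finite limit as $t\to\infty$.
\end{proposition}

\begin{proof}
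Let $c=c^*/2$. For $t$ large and $|x|\le ct$ we have $z_1,z_2\ge1/2$, by \eqref{speed} and by \eqref{tail} for the companion. In this region $Z=1-z_i$ solves $Z_t-Z_{xx}+b(t,x)Z=0$, with $b$ bounded and $b\ge\delta/2$ by \eqref{g}. Choose $\alpha>0$ with $\alpha^2+\alpha c\le\delta/2$. Then $e^{-\alpha ct}\cosh\alpha x$ is a supersolution, and it is at least $1/2$ on $|x|=ct$. Comparison gives $|1-z_i(t,0)|\le Ce^{-\alpha ct}$. Thus $\omega$ decays exponentially, and Lemma \ref{attraction} gives the result.
\end{proof}

The second concerns the problem with two fronts, also discussed in \cite{LLS2}:
\[
\begin{cases}
u_t=u_{xx}+uf(t,u),\quad h_-(t)<x<h_+(t),\\
u(t,h_\pm(t))=0,\quad h_\pm'(t)=-\mu u_x(t,h_\pm(t)).
\end{cases}
\]

\begin{proposition}
If a positive solution satisfies $h_\pm(t)\to\pm\infty$, then $h_+(t)-h^{**}(t)$ and $h_-(t)+h^{**}(t)$ have finite limits. In particular, $h_\pm(t)/t\to\pm c^*$.
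\end{proposition}

\begin{proof}
Translate in $x$ so that $h_-(0)<0<h_+(0)$. The Neumann condition was used in Section 6 only to extend $u$ to $x<0$. That proof therefore applies with $z_1=u/V^*$ and $h=h_+$, and after reflection to the left front. This gives \eqref{speed} on both sides. The proof of Proposition \ref{shift} then applies to each front.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHR} J. An, C. Henderson, and L. Ryzhik, Quantitative steepness, semi-FKPP reactions, and pushmi-pullyu fronts, arXiv:2208.02880.

\bibitem{DuGuPe} Y. Du, Z. Guo, and R. Peng, A diffusive logistic model with a free boundary in time-periodic environment, {\it J. Funct. Anal.} {\bf 265} (2013), 2089--2142.

\bibitem{DuLi} Y. Du and Z. Lin, Spreading-vanishing dichotomy in the diffusive logistic model with a free boundary, {\it SIAM J. Math. Anal.} {\bf 42} (2010), 377--405.

\bibitem{DuMa} Y. Du and Z. Ma, Semi-wave and sharp estimates of propagation for monostable free boundary problems in time-periodic environment, arXiv:2606.15657.

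\bibitem{DuMaWa} Y. Du, Z. Ma, and Z.-C. Wang, Precise propagation profile for some monostable free boundary problems in time-periodic media, arXiv:2602.05328.

\bibitem{DuMaZh} Y. Du, H. Matsuzawa, and M. Zhou, Sharp estimate of the spreading speed determined by nonlinear free boundary problems, {\it SIAM J. Math. Anal.} {\bf 46} (2014), 375--396.

\bibitem{FiMc1} P. C. Fife and J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, {\it Arch. Rational Mech. Anal.} {\bf 65} (1977), 335--361.

\bibitem{FiMc2} P. C. Fife and J. B. McLeod, A phase plane discussion of convergence to travelling fronts for nonlinear diffusion, {\it Arch. Rational Mech. Anal.} {\bf 75} (1981), 281--314.

\bibitem{Fink} A. M. Fink, {\it Almost Periodic Differential Equations}, Lecture Notes in Math. 377, Springer, 1974.

\bibitem{FrMc} A. Friedman and B. McLeod, Blow-up of positive solutions of semilinear heat equations, {\it Indiana Univ. Math. J.} {\bf 34} (1985), 425--447.

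\bibitem{Kato} T. Kato, Schr\"odinger operators with singular potentials, {\it Israel J. Math.} {\bf 13} (1972), 135--148.

\bibitem{KPP} A. Kolmogorov, I. Petrovsky, and N. Piskunov, A study of the equation of diffusion with increase in the quantity of matter, and its application to a biological problem, {\it Bjul. Moskovskogo Gos. Univ.} {\bf 1} (1937), 1--26.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, and N. N. Ural'tseva, {\it Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LLS1} F. Li, X. Liang, and W. Shen, Diffusive KPP equations with free boundaries in time almost periodic environments: I. Spreading and vanishing dichotomy, arXiv:1507.01881.

\bibitem{LLS2} F. Li, X. Liang, and W. Shen, Diffusive KPP equations with free boundaries in time almost periodic environments: II. Spreading speeds and semi-wave solutions, arXiv:1507.01886.

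\bibitem{LiZh} X. Liang and T. Zhou, Transition semi-wave solutions of reaction diffusion equations with free boundaries, arXiv:1809.08551.

\bibitem{ShYi} W. Shen and Y. Yi, Convergence in almost periodic Fisher and Kolmogorov models, {\it J. Math. Biol.} {\bf 37} (1998), 84--102.

\end{thebibliography}
\end{document}
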